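\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\textbf{A short proof of the existence of non-topological solutions for a skew-symmetric Chern-Simons system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Huang and C.-S.~Lin proved that the skew-symmetric Chern-Simons system with arbitrary vortex points has a solution with $u_i=-2\beta_i\ln|x|+O(1)$ at infinity whenever $\beta_i>1$ and
$$(\beta_1-1)(\beta_2-1)>(N_1+1)(N_2+1),$$
provided that $(\beta_1,\beta_2)$ avoids finitely many explicit curves. We give a short proof of the full theorem. The a priori estimate comes from Pohozaev's identity and Jensen's inequality, and needs no Brezis-Merle alternative, limiting equation or sharp bubble profile. The degree is computed by scalar shooting, and needs no uniqueness or non-degeneracy theorem.
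\par{\bf 2020 Mathematics Subject Classification. 35J47, 35J61, 47H11}
\end{abstract}

\section{Introduction}

Let $\lambda>0$, and let $p_{ij}\in\R^2$ be points, not necessarily distinct. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\Delta u_1+\lambda e^{u_2}(1-e^{u_1})=4\pi\sum_{j=1}^{N_1}\delta_{p_{1j}},\\[2pt]
\Delta u_2+\lambda e^{u_1}(1-e^{u_2})=4\pi\sum_{j=1}^{N_2}\delta_{p_{2j}},
\end{cases}\quad\text{in }\R^2 .
\end{equation}
It describes the self-dual vortices of a Chern-Simons model with two gauge fields and two Higgs fields \cite{Dz,KLKLM}. The $p_{ij}$ are the zeros of the Higgs fields, and the integrals of the nonlinear terms are the magnetic fluxes. The associated functional has the indefinite quadratic part $\int\nabla u_1\cdot\nabla u_2$, so variational methods are hard to apply.

Topological solutions, for which $u_i\to0$ at infinity, were found by Lin-Ponce-Yang \cite{LPY}, and radial solutions were studied by Chern-Chen-Lin \cite{CCL}. We look for non-topological solutions with prescribed decay:
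\begin{equation}\label{decay}
u_i(x)=-2\beta_i\ln|x|+O(1)\quad\text{as }|x|\to\infty,\qquad i=1,2.
\end{equation}
The scalar model for this problem is
\begin{equation}\label{scalar}
\Delta u+\lambda e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}.
\end{equation}
Spruck-Yang \cite{SY} obtained radial non-topological solutions of \eqref{scalar} by shooting. For arbitrary vortex points, Choe-Kim-Lin proved the following.

\begin{theoremA}[\cite{CKL}]
If $\beta>N+2$ and $\beta\ne N\frac{k+1}{k-1}$ for $k=2,\dots,N$, then \eqref{scalar} has a solution with $u=-2\beta\ln|x|+O(1)$ at infinity.
\end{theoremA}

G.~Huang and Lin extended this to \eqref{sys} in the range
\begin{equation}\label{range}
\beta_1,\beta_2>1,\qquad(\beta_1-1)(\beta_2-1)>(N_1+1)(N_2+1).
\end{equation}
We reprove both of their existence theorems. The second is the main one.

\begin{theorem}[\cite{HL}]\label{thmradial}
If all $p_{ij}=0$ and \eqref{range} holds, then \eqref{sys}, \eqref{decay} has a radial solution.
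\end{theorem}

\begin{theorem}[\cite{HL}]\label{thmmain}
Let the points $p_{ij}$ be arbitrary. If \eqref{range} holds and
\begin{equation}\label{nonres}
\frac{N_1}{\beta_1+N_1}+\frac{N_2}{\beta_2+N_2}\ne\frac{k-1}{k}\qquad\text{for }k=2,\dots,\max(N_1,N_2),
\end{equation}
then \eqref{sys}, \eqref{decay} has a solution.
\end{theorem}

We keep the scheme of \cite{CKL,HL}: move the vortices to the origin, prove an a priori bound along the way, and compute the Leray-Schauder degree among radial functions. In \cite{HL} the bound rests on a Brezis-Merle alternative for systems, on simple blow-up and sharp profile estimates, and on separate blow-up analyses at the origin and at infinity. The degree is taken from the uniqueness and non-degeneracy theorem of H.-Y.~Huang and Lin \cite{HYL}. None of these ingredients is used here.

Our argument has three parts. First, the nonlinear terms lie between $0$ and $1$, so the integral of $e^{u_1+u_2}$ is carried by finitely many bubbles of unit size. Pohozaev's identity expresses this integral, which is additive, as a quadratic function of the fluxes. Comparing the two gives Theorem \ref{thmalt}, which excludes at once clusters of bubbles, flux in the necks, and partial concentration at the origin or at infinity. Second, one formula for the potential shows that escaping bubbles have equal fluxes and that no other flux remains. Third, a linear homotopy reduces the degree to that of a function of one real variable.

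Several ideas are borrowed. The gradient bound \eqref{riesz} and the comparison of the heights of different bubbles occur in \cite{HL}; for a recent use of the latter on surfaces see Lee-Zhang \cite{LeeZ}. The bubbles are extracted as in Lions \cite{Lions}. The symmetrized form of Pohozaev's identity is the device used by Schochet \cite{Sch} for the Euler equations and by Ohtsuka-Suzuki \cite{OS} for the Toda system. Our use of Jensen's inequality is adapted from Brezis-Merle \cite{BM}. Comparing two Pohozaev identities, and deforming a system to a single equation, are familiar from the work of Lin-Zhang on Liouville systems \cite{LZ1,LZ2}. Beyond textbook facts, the only result we quote is a general property of the degree under circle actions (Theorem B), on which \cite{HL} also relies.

Section 2 sets up the fixed point problem and computes the radial degree without vortices. Section 3 contains Pohozaev's identity and the resulting alternative. The a priori bound is proved in Section 4, and both theorems are deduced in Section 5.

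\section{Radially symmetric solutions}

We begin with the fixed point problem, which is not restricted to radial functions. By scaling, assume $\lambda=1$. Fix $\rho\ge1$ with all $p_{ij}\in B_\rho=B_\rho(0)$. For the deformations we allow the right-hand sides of \eqref{sys} to be $4\pi\nu_i$, where $\nu_i$ is a finite combination of Dirac masses in $B_\rho$ with non-negative real coefficients and total mass $N_i$. The \emph{data} $(\nu_1,\nu_2,\beta_1,\beta_2)$ always satisfy \eqref{range}. Put
$$a_i=\beta_i+N_i,\qquad a=(a_1,a_2),\qquad\ell(x)=\ln(1+|x|^2).$$

Identify $\R^2\cup\{\infty\}$ with $\mathbb S^2$. Let $E=C(\mathbb S^2)^2$ with the maximum norm, and let $E_r$ be its radial subspace. For functions satisfying
\begin{equation}\label{weight}
|F(y)|\le A(1+|y|)^{-2-\gamma}
\end{equation}
with fixed $A,\gamma>0$, define
$$\Lambda F(x)=\frac1{4\pi}\int_{\R^2}\Big(1+\ln\frac{(1+|x|^2)|y|^2}{|x-y|^2}\Big)F(y)\,dy .$$
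Then
\begin{equation}\label{Lambda}
\Lambda F(0)=\frac1{4\pi}\int_{\R^2}F,\qquad\Delta\Lambda F=-F+\Lambda F(0)\,\Delta\ell .
\end{equation}
In terms of the chordal distance $\sigma$, the kernel is $1+2\ln\sigma(0,y)-2\ln\sigma(x,y)$, so it defines a compact operator $L^s(\mathbb S^2)\to C(\mathbb S^2)$ for every $s>1$. By \eqref{weight}, the density of $F\,dy$ on $\mathbb S^2$ is dominated by a fixed function in some such $L^s$. Hence $\Lambda$ maps the class \eqref{weight} into a compact subset of $C(\mathbb S^2)$, and turns a.e.\ convergence in this class into uniform convergence.

For $v\in E$ and $i=1,2$, set
\begin{gather*}
u_i=v_i+2\int\ln|x-p|\,d\nu_i(p)-a_i\ell,\qquad F_i=e^{u_{3-i}}(1-e^{u_i}),\\
T_i(v)=v_i(0)-a_i+\Lambda F_i .
\end{gather*}
Then $T=(T_1,T_2):E\to E$ is a compact map. Varying the $\beta_i$ and the positions and coefficients of the Dirac masses continuously gives a compact homotopy.

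\begin{lemma}\label{lemfix}
Let $v=T(v)$ and $d\mu_i=F_i\,dx/4\pi$. Then $u$ solves \eqref{sys}, \eqref{decay} with sources $4\pi\nu_i$. Moreover $u_i<0$, $\mu_i(\R^2)=a_i$, and
\begin{equation}\label{rep}
u_i(x)=v_i(0)+2\int\ln|x-p|\,d\nu_i(p)+2\int\ln\frac{|y|}{|x-y|}\,d\mu_i(y).
\end{equation}
\end{lemma}
\begin{proof}
Evaluating $v=T(v)$ at $0$ gives $\mu_i(\R^2)=a_i$. This yields \eqref{rep} and hence the system, while \eqref{decay} holds because $v$ is bounded. The function $u_i$ tends to $-\infty$ at infinity and on $\operatorname{supp}\nu_i$. Elsewhere $\Delta u_i=\kappa u_i$ with $\kappa=e^{u_{3-i}}(e^{u_i}-1)/u_i\ge0$. By the strong maximum principle, its maximum is negative.
\end{proof}

Let $f(t)=e^t(1-e^t)$. For $c<0$ let $U_c$ be the radial solution of $\Delta U+f(U)=0$ with $U(0)=c$, and put $\Phi(c)=\frac1{4\pi}\int_{\R^2}f(U_c)$.

\begin{lemma}\label{lemshoot}
The functions $f(U_c)$ satisfy \eqref{weight} locally uniformly in $c<0$. The function $\Phi$ is continuous, $\Phi(c)\le2/(1-e^c)$, and $\Phi(c)\to\infty$ as $c\to0^-$.
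\end{lemma}
\begin{proof}
Since $-rU_c'=\int_0^rf(U_c)s\,ds$, the solution is global and decreasing, and $-rU_c'$ is increasing. We have $-rU_c'>2$ at some radius, for otherwise $f(U_c)\ge(1-e^c)e^{U_c}\ge C^{-1}r^{-2}$ for $r\ge1$ and the integral diverges. This inequality persists for nearby $c$, which gives \eqref{weight} for $e^{U_c}$ and the continuity of $\Phi$.

With $G=2e^{U_c}-e^{2U_c}$ we have $\big((rU_c')^2+r^2G\big)'=2rG$, so $\Phi(c)^2=\frac1{4\pi}\int_{\R^2}G$. The upper bound follows from $G\le2f(U_c)/(1-e^c)$. As $c\to0^-$, the positive function $G$ tends to $1$ locally uniformly, so $\Phi(c)\to\infty$.
\end{proof}

\begin{lemma}\label{lemdeg}
Let $\nu_1=\nu_2=0$ and $\beta_1=\beta_2=\beta>2$. Then $I-T$ has degree $-1$ on all large balls of $E_r$ centred at $0$.
\end{lemma}
\begin{proof}
Choose $c_-<c_+<0$ with $\Phi<\beta$ on $(-\infty,c_-]$ and $\Phi>\beta$ on $[c_+,0)$. For $v\in E_r$ with $c:=v_1(0)<0$, put
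$$S(v)=(\Gamma_c,\Gamma_c),\qquad\Gamma_c=c-\beta+\Lambda f(U_c).$$
We claim that if $v=(1-t)T(v)+tS(v)$ with $t\in[0,1]$, then $\Phi(c)=\beta$ and $v=S(v)$.

The difference $d=v_1-v_2=u_1-u_2$ satisfies $d=(1-t)\big(d(0)-\Lambda(e^{u_1}-e^{u_2})\big)$. Evaluating at $0$ and using \eqref{Lambda}, we get
$$\Delta d=(1-t)e^{u_2}(e^d-1)+t\,d(0)\Delta\ell,\qquad\text{where }\Delta\ell>0 .$$
If $d(0)>0$, then $rd'$ is positive and increasing for $r>0$, so $d$ is unbounded. The case $d(0)<0$ is excluded in the same way. Thus $d(0)=0$, and $d\equiv0$ by uniqueness for the radial initial value problem.

Now $v_1=c-\beta+\Lambda H$ with $H=(1-t)f(u_1)+tf(U_c)$. Hence $\Lambda H(0)=\beta$ and
$$\Delta u_1+(1-t)f(u_1)+tf(U_c)=0,\qquad u_1(0)=c.$$
Since $U_c$ solves the same initial value problem, $u_1=U_c$. The claim follows.

For large $R$, let $\Omega=\{v\in E_r:\|v\|<R,\ c_-<v_1(0)<c_+\}$. By Lemma \ref{lemfix} and the claim, $\Omega$ contains all radial fixed points of $T$, and $\deg(I-T,\Omega,0)=\deg(I-S,\Omega,0)$. Next deform $\Gamma_c$ linearly to the constant $\Gamma_c(0)=c-\beta+\Phi(c)$. Fixed points still satisfy $\Phi(c)=\beta$ and $\|v\|\le\|\Gamma_c\|_\infty<R$. The final map takes values in the line of constant pairs $(c,c)$. So the degree is that of $c\mapsto\beta-\Phi(c)$ on $(c_-,c_+)$, which is $-1$.
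\end{proof}

\section{Pohozaev's identity and an alternative for the mass}

Let $v$ be any fixed point of $T$. Write $\mu=(\mu_1,\mu_2)$ and
$$W=e^{u_1}+e^{u_2}-e^{u_1+u_2},\qquad d\omega=\frac{e^{u_1+u_2}}{4\pi}\,dx,\qquad\tau=\mu_1+\mu_2+\omega=\frac{W}{4\pi}\,dx .$$
Then $0\le F_{3-i}\le e^{u_i}\le W\le1$. In particular
\begin{equation}\label{riesz}
\int\frac{d\mu_i(y)}{|x-y|}\le\frac12+a_i\qquad\text{for all }x,
\end{equation}
so the last term of \eqref{rep} is Lipschitz with constant $1+2a_i$. For $m=(m_1,m_2)$ put
$$P(m)=m_1m_2-(N_2+1)m_1-(N_1+1)m_2,\qquad Q(m)=m_1m_2-m_1-m_2 .$$
By \eqref{range}, $P(a)=(\beta_1-1)(\beta_2-1)-(N_1+1)(N_2+1)>0$. Inequalities between vectors are meant componentwise. We use two elementary facts, which also hold for $Q$ with $N_i$ replaced by $0$:
\begin{gather}
m\ge0,\quad m\ne0,\quad P(m)\ge0\quad\Longrightarrow\quad m_i>N_i+1\quad(i=1,2),\label{alg1}\\
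P(m+b)-P(m)=b_1b_2+(m_2-N_2-1)b_1+(m_1-N_1-1)b_2.\label{alg2}
\end{gather}
Finally set
$$\Theta=\sum_{i=1}^2\iint\frac{p\cdot(x-p)}{|x-p|^2}\,d\mu_i(x)\,d\nu_{3-i}(p).$$

\begin{lemma}\label{lemPoh}
Let $D=B_r(z)$ and $LD=B_{Lr}(z)$, with $r\ge2\rho$ and $L\ge2$. Put $\eta=\tau(LD\setminus D)+L^{-1}+r^{-1}$. Then
$$\omega(D)=\begin{cases}Q(\mu(D))+O(\eta)&\text{if }LD\cap B_\rho=\emptyset,\\
P(\mu(D))-\Theta+O(\eta)&\text{if }z=0.\end{cases}$$
Moreover $\omega(\R^2)=P(a)-\Theta$ and $|\Theta|+\tau(\R^2)\le C$. The constants depend only on $\rho$ and an upper bound for $a_1,a_2$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and let $X(x)=\chi(\frac{x-z}{Lr})(x-z)$. Integrate $\nabla W=F_2\nabla u_1+F_1\nabla u_2$ against $X$ and insert the gradient of \eqref{rep}. All integrals converge absolutely by \eqref{riesz}, and we obtain
\begin{equation}\label{sym}
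\begin{split}
\frac12\int\operatorname{div}X\,d\tau={}&\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu_1(x)\,d\mu_2(y)\\
&-\sum_{i=1}^2\iint\frac{X(x)\cdot(x-p)}{|x-p|^2}\,d\mu_i(x)\,d\nu_{3-i}(p).
\end{split}
\end{equation}
The Lipschitz constant of $X$ depends only on $\chi$, so the left side is $\tau(D)+O(\eta)$ and the first kernel $\mathcal K(x,y)$ is bounded. This kernel equals $1$ on $D\times D$ and vanishes when both points lie outside $LD$. It is $O(1/L)$ when one point is in $D$ and the other is outside $LD$. So the first integral is $\mu_1(D)\mu_2(D)+O(\eta)$.

If $LD\cap B_\rho=\emptyset$, the second kernel is $\mathcal K(x,p)$, and the sum is $O(\eta)$. If $z=0$, the second kernel equals $1+p\cdot(x-p)/|x-p|^2$ for $x\in D$, is bounded by $2$ on $LD\setminus D$, and vanishes elsewhere. The sum is then $N_2\mu_1(D)+N_1\mu_2(D)+\Theta+O(\eta)$. This proves both formulas.

The measure $\tau$ is finite by \eqref{decay}, so letting $r,L\to\infty$ with $z=0$ gives $\omega(\R^2)=P(a)-\Theta$. Finally, $\Theta$ is bounded by \eqref{riesz}.
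\end{proof}

In the rest of this section and in Section 4, $v_n$ is a sequence of fixed points whose data satisfy $N_{in}\to N_i$ and $\beta_{in}\to\beta_i$, where the limits obey \eqref{range}. The symbols $a$, $P$ and $\Theta=\lim\Theta_n$ now refer to the limits. We pass to subsequences freely.

Call a sequence of discs $D=(D_n)$ \emph{isolated} if the radii tend to infinity and $\tau_n(L_nD_n\setminus D_n)\to0$ for some $L_n\to\infty$. An isolated sequence is \emph{central} if the discs are centred at $0$, and \emph{remote} if $L_nD_n\cap B_\rho=\emptyset$. Put $m(D)=\lim\mu_n(D_n)$ and $\omega(D)=\lim\omega_n(D_n)$. By Lemma \ref{lemPoh},
\begin{equation}\label{Poh}
\omega(D)=Q(m(D))\ \text{ if $D$ is remote},\qquad\omega(D)=P(m(D))-\Theta\ \text{ if $D$ is central}.
\end{equation}

Isolated sequences arise as follows. Suppose that the images of $\mu_n,\omega_n$ under $x\mapsto(x-z_n)/s_n$, where $s_n\ge1$, converge vaguely (that is, against $C_c(\R^2)$) to $\hat\mu,\hat\omega$. These limits are finite measures. So, by a diagonal argument, the following hold whenever $L_n\to\infty$ slowly enough.
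\begin{itemize}
\item[(D1)] The discs $B_{L_ns_n}(z_n)$ are isolated, with $m(D)=\hat\mu(\R^2)$ and $\omega(D)=\hat\omega(\R^2)$.
\item[(D2)] If $s_n\to\infty$ and $q\in\R^2$, the discs $B_{s_n/L_n^2}(z_n+s_nq)$ are isolated, with $m(D)=\hat\mu(\{q\})$.
\end{itemize}

\begin{lemma}\label{lembub}
There are $k\ge0$ and points $z_n^0=0,z_n^1,\dots,z_n^k$, with mutual distances tending to infinity, such that the following hold. Here $m^j$ and $\omega^j$ denote the total masses of the vague limits of $\mu_n(z_n^j+\cdot)$ and $\omega_n(z_n^j+\cdot)$.
\begin{itemize}
\item[(a)] For $j\ge1$ and $i=1,2$, we have $\omega^j=Q(m^j)$, $m_i^j>1$ and $u_{in}(z_n^j)=O(1)$.
\item[(b)] $\sum_{j=0}^k\omega^j=\lim\omega_n(\R^2)=P(a)-\Theta$.
\item[(c)] Either $m^0=0$ and $\Theta=\omega^0=0$, or $m_i^0>N_i+1$ and $v_{in}(0)=O(1)$ for $i=1,2$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $(z_n)$ a \emph{bubble} if $|z_n|\to\infty$ and $\liminf W_n(z_n)>0$. Let $m^*,\omega^*$ be the corresponding total masses. The $u_{in}$ are uniformly Lipschitz outside $B_{2\rho}$, so $m_1^*+m_2^*+\omega^*>0$. By (D1) and \eqref{Poh}, $\omega^*=Q(m^*)$. Hence $m^*\ne0$, and $m_i^*>1$ by \eqref{alg1}. Since $F_{3-i}\le e^{u_i}$, no subsequence of $u_{in}(z_n)$ tends to $-\infty$. So every bubble satisfies (a).

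Choose bubbles with diverging mutual distances one after another, passing to subsequences. Each has $m_1^*>1$, so the process stops after at most $a_1$ steps. Then $W_n\to0$ uniformly outside $\bigcup_{j=0}^kB_{L_n}(z_n^j)$, for any $L_n\to\infty$. Since $\omega_n\le W_n\tau_n$ and $\tau_n(\R^2)\le C$, (b) follows from (D1).

Suppose $m^0=0$. Splitting the integral at $|x-p|=\epsilon$ and $|x-p|=1/\epsilon$ gives
$$\int\frac{d\mu_{in}(x)}{|x-p|}\le\frac\epsilon2+o(1)+a_{in}\epsilon\qquad\text{uniformly for }p\in B_\rho .$$
So $\Theta=0$, and $\omega^0=P(0)-\Theta=0$.

Suppose instead that, say, $m_2^0>0$. By \eqref{rep}, \eqref{riesz} and $u_{1n}<0$, the numbers $v_{1n}(0)$ are bounded above. They are bounded below, since otherwise $F_{2n}\le e^{u_{1n}}\to0$ locally uniformly along a subsequence. By \eqref{rep} and \eqref{riesz}, the mean of $u_{1n}$ on the circle $|x|=r\ge\rho$ is
$$v_{1n}(0)+2N_{1n}\ln r-2\int_{B_r}\ln\frac r{|y|}\,d\mu_{1n}\ \ge\ 2\big(N_{1n}-\mu_{1n}(B_r)\big)\ln r-C .$$
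As $\int e^{u_{1n}}\le C$, Jensen's inequality and Fatou's lemma give $\int_\rho^\infty r^{1+2N_1-2m_1^0}dr<\infty$. Thus $m_1^0>N_1+1$. In particular $m_1^0>0$, and we may repeat the argument with the indices exchanged.
\end{proof}

\begin{theorem}\label{thmalt}
Let $D$ be isolated, and pass to a subsequence along which $J=\{j:z_n^j\in2D_n\}$ is independent of $n$.
\begin{itemize}
\item[(i)] If $D$ is central, then $m(D)=0$ or $m(D)=a$.
\item[(ii)] If $D$ is remote, then either $J=\emptyset$ and $Q(m(D))=0$, or $J=\{j\}$ and $m(D)=m^j$ for some $j\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $m=m(D)$. For fixed $K$ and large $n$, the disc $B_K(z_n^j)$ lies in $L_nD_n$ if $j\in J$, and misses $D_n$ otherwise. Hence
$$\sum_{j\in J}m^j\le m,\qquad\sum_{j\notin J}m^j\le a-m .$$
The analogous inequalities hold for $\omega$, and by Lemma \ref{lembub}(b) those are equalities. Thus $\omega(D)=\sum_{j\in J}\omega^j$.

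(i) Here $0\in J$. Suppose $m\ne0$. Then $m_i>N_i+1$ for $i=1,2$. Indeed, this follows from Lemma \ref{lembub}(c) if $m^0\ne0$, and from \eqref{alg1} and $P(m)=\omega(D)\ge0$ if $m^0=0$. With $b=a-m\ge0$, \eqref{Poh} and Lemma \ref{lembub} give
$$P(m+b)-P(m)=\sum_{j\notin J}Q(m^j)\le\sum_{j\notin J}m_1^jm_2^j\le b_1b_2 .$$
By \eqref{alg2}, $b=0$.

(ii) Here $0\notin J$. If $J=\emptyset$, then $Q(m)=\omega(D)=0$. Otherwise pick $j\in J$ and put $b=m-m^j\ge\sum_{l\in J\setminus\{j\}}m^l$. Then
$$Q(m^j+b)-Q(m^j)=\sum_{l\in J\setminus\{j\}}Q(m^l)\le b_1b_2 .$$
Since $m_i^j>1$, \eqref{alg2} for $Q$ gives $b=0$, and hence $J=\{j\}$.
\end{proof}

\section{A priori estimates}

\begin{theorem}\label{thmapriori}
If $\|v_n\|\to\infty$, then the $v_n$ are not all radial, and there is an integer $k\ge1$ such that
\begin{equation}\label{res}
\frac{N_1}{a_1}+\frac{N_2}{a_2}=\frac{k-1}{k},\qquad\frac k{a_1}+\frac k{a_2}<1 .
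\end{equation}
\end{theorem}

We keep the notation of Lemma \ref{lembub}, and first treat the case in which some mass stays near the vortices.

\begin{lemma}\label{lemtight}
If $m^0\ne0$, then $v_n$ is bounded in $E$.
\end{lemma}
\begin{proof}
By (D1) and Theorem \ref{thmalt}(i), $m^0=a$. Fix $\epsilon>0$ with $\beta_i>1+3\epsilon$ for $i=1,2$. Choose $K\ge\rho$ with $\mu_{in}(\R^2\setminus B_K)<\epsilon$ for large $n$. For $|x|\ge2K$,
$$\ln\frac{|y|}{|x-y|}\le\begin{cases}\ln(2K)-\ln|x|&\text{if }|y|<K,\\ \ln|x|+|x-y|^{-1}&\text{if }|y|\ge K,\end{cases}$$
where the second bound uses $|y|\le|x|(1+|x-y|)$. Since $v_{in}(0)=O(1)$, \eqref{rep} and \eqref{riesz} give
$$u_{in}(x)\le C-2(\beta_{in}-2\epsilon)\ln|x|\qquad\text{for }|x|\ge2K.$$
So the $F_{in}$ satisfy \eqref{weight} with fixed $A$ and $\gamma$, and $v_n=T(v_n)$ is bounded.
\end{proof}

In the next two lemmas we assume $m^0=0$. Lemma \ref{lembub} then gives
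\begin{equation}\label{total}
\sum_{j=1}^kQ(m^j)=P(a)>0,
\end{equation}
so $k\ge1$. Put $R_n=|z_n^1|$. Let $\hat\mu$ be the vague limit of the images of $\mu_n$ under $x\mapsto x/R_n$, and let $q_j=\lim z_n^j/R_n\in\R^2\cup\{\infty\}$.

\begin{lemma}\label{lematoms}
The points $q_1,\dots,q_k$ are finite, non-zero and distinct, and
$$\hat\mu(\R^2)=a,\qquad\hat\mu(\{0\})=0,\qquad\hat\mu(\{q_j\})=m^j .$$
At every other point $q$ we have $Q(\hat\mu(\{q\}))=0$.
\end{lemma}
\begin{proof}
Since $|q_1|=1$ and $\hat\mu(\{q_1\})\ge m^1$, we have $\hat\mu(\R^2)\ne0$ and $\hat\mu(\{0\})\ne a$. By (D1), (D2) and Theorem \ref{thmalt}(i), $\hat\mu(\R^2)=a$ and $\hat\mu(\{0\})=0$. Hence none of $q_1,\dots,q_k$ is $\infty$ or $0$. For $q\ne0$ the discs in (D2) are remote, and $J=\{j:q_j=q\}$ if $L_n$ grows slowly enough. Theorem \ref{thmalt}(ii) gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lemequal}
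We have $m^j=a/k$ for $j=1,\dots,k$.
\end{lemma}
\begin{proof}
Step 1. \emph{A formula for $u_{in}$.} Put
$$c_{in}=v_{in}(0)+2N_{in}\ln R_n+2\int\ln\frac{|y|}{R_n+|y|}\,d\mu_{in}(y).$$
Let $q\ne0$, $0<\delta<\frac14\min(1,|q|)$ and $B=B_{\delta R_n}(R_nq)$. Then
\begin{equation}\label{height}
u_{in}(x)=c_{in}+2\int_{2B}\ln\frac{R_n}{1+|x-y|}\,d\mu_{in}(y)+O(1)\qquad\text{for }x\in B,
\end{equation}
where $O(1)$ depends on $q$ and $\delta$ but not on $n$ or $x$. Indeed, by \eqref{riesz}, replacing $|x-y|$ by $1+|x-y|$ in \eqref{rep} costs $O(1)$. Also $|x-p|$ is comparable to $R_n$. Finally, $R_n+|y|$ is comparable to $R_n$ for $y\in2B$, and to $1+|x-y|$ for $y\notin2B$. Note that for large $n$ the integrand in \eqref{height} lies between $0$ and $\ln R_n$.

Step 2. \emph{The masses are equal.} Take $q=q_j$ and $x=z_n^j$. The left side of \eqref{height} is bounded, and the integrand is $\ln R_n+O(1)$ on $B_K(z_n^j)$ for each fixed $K$. So the lower and upper limits of $-c_{in}/(2\ln R_n)$ lie between $m_i^j$ and $\hat\mu_i(\overline{B_{2\delta}(q_j)})$. Letting $\delta\to0$ and using Lemma \ref{lematoms}, we find
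$$-\frac{c_{in}}{2\ln R_n}\to m_i^j .$$
The left side does not depend on $j$. Hence all $m^j$ equal one vector $M$, and $e^{c_{in}}=R_n^{-2M_i+o(1)}$. We have $M_i>1$, and $Q(M)>0$ by \eqref{total}.

Step 3. \emph{There is no other mass.} Let $q\notin\{0,q_1,\dots,q_k\}$. Since $Q(\hat\mu(\{q\}))=0<Q(M)$, \eqref{alg2} for $Q$ shows that $\hat\mu_i(\{q\})<M_i$ for some $i$. Choose $s\in(1,M_i)$ and $\delta$ so that $\mu_{in}(2B)\le s$ for large $n$. By \eqref{height} and Jensen's inequality,
$$e^{u_{in}(x)}\le Ce^{c_{in}}\int_{2B}\Big(\frac{R_n}{1+|x-y|}\Big)^{2s}\frac{d\mu_{in}(y)}{\mu_{in}(2B)}\qquad\text{for }x\in B.$$
Since $s>1$, integration in $x$ gives
$$4\pi\mu_{3-i,n}(B)\le\int_Be^{u_{in}}dx\le CR_n^{2(s-M_i)+o(1)}\to0 .$$
So $\hat\mu_{3-i}$ vanishes near $q$. In particular $\hat\mu_{3-i}(\{q\})<M_{3-i}$, and the same argument shows that $\hat\mu_i$ vanishes near $q$. By Lemma \ref{lematoms}, $a=\hat\mu(\R^2)=kM$.
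\end{proof}

\begin{proof}[Proof of Theorem \ref{thmapriori}]
By Lemma \ref{lemtight}, $m^0=0$. So \eqref{total} and Lemma \ref{lemequal} give $k\ge1$ and $kQ(a/k)=P(a)>0$, that is,
$$\frac{a_1a_2}k-a_1-a_2=a_1a_2-(N_2+1)a_1-(N_1+1)a_2>0 .$$
Dividing by $a_1a_2$ gives \eqref{res}. If the $v_n$ were radial, so would be the $\mu_{in}$, because $F_{in}=a_{in}\Delta\ell-\Delta v_{in}$. Rotating a disc $B_K(z_n^1)$ of $\mu_{1n}$-mass at least $1$ about the origin would then give arbitrarily many disjoint such discs, contradicting $\mu_{1n}(\R^2)\to a_1$.
\end{proof}

\section{The existence of non-topological solutions}

\begin{proof}[Proof of Theorem \ref{thmradial}]
Let $\beta=\max(\beta_1,\beta_2)$, so that $\beta>2$ by \eqref{range}. For $t\in[0,1]$ take the measures $tN_i\delta_0$ and the exponents $t\beta_i+(1-t)\beta$. These data satisfy \eqref{range}, and the corresponding maps $T$ preserve $E_r$. By Theorem \ref{thmapriori}, their radial fixed points are bounded uniformly in $t$. The degree of $I-T$ on a large ball of $E_r$ is $-1$ at $t=0$ by Lemma \ref{lemdeg}, and hence also at $t=1$. Lemma \ref{lemfix} gives the solution.
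\end{proof}

To pass from $E_r$ to $E$ we use a standard fact of equivariant degree theory; see \cite{Wang,IMV,IV}.

\begin{theoremB}
Let the circle act continuously by linear isometries on a Banach space $Y$, with fixed subspace $Y_0$. Let $\mathcal B\subset Y$ be an open ball centred at $0$, and let $T:\overline{\mathcal B}\to Y$ be a compact equivariant map with no fixed point on $\partial\mathcal B$. Then
$$\deg(I-T,\mathcal B,0)=\deg\big((I-T)|_{Y_0},\mathcal B\cap Y_0,0\big).$$
\end{theoremB}

\begin{proof}[Proof of Theorem \ref{thmmain}]
If $N_1=N_2=0$, apply Theorem \ref{thmradial}. Otherwise, for $t\in[0,1]$, let $T^t$ be the map associated with $\nu_i=\sum_j\delta_{tp_{ij}}$ and the given $\beta_i$. Suppose that the fixed points of these maps are not uniformly bounded. Then \eqref{res} holds for some integer $k$. Its first part gives $k\ge2$, and the two parts together give
$$k-1=N_1\frac k{a_1}+N_2\frac k{a_2}<\max(N_1,N_2).$$
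Thus $2\le k\le\max(N_1,N_2)$, contrary to \eqref{nonres}.

So all fixed points lie in a large ball $\mathcal B\subset E$. The map $T^0$ commutes with rotations of the plane. By homotopy invariance, Theorem B and the preceding proof,
$$\deg(I-T^1,\mathcal B,0)=\deg(I-T^0,\mathcal B,0)=\deg\big((I-T^0)|_{E_r},\mathcal B\cap E_r,0\big)=-1 .$$
Hence $T^1$ has a fixed point, and by Lemma \ref{lemfix} it gives a solution of \eqref{sys}, \eqref{decay}.
\end{proof}

\end{document}
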